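\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\HC}{\mathcal H}
\newcommand{\VV}{\mathcal V}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\rat}{\operatorname{rat}}
\newcommand{\MHM}{\operatorname{MHM}}
\newcommand{\cL}{c^{\circ}L}

\begin{document}

\title[Hodge genera and proper morphisms]{Hodge genera and proper
morphisms: a short proof of the stratified multiplicative property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cappell, Maxim and Shaneson expressed the Hodge genera and Hirzebruch
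classes of the source of a proper algebraic map through intersection
homology invariants of the strata of its target. We give a short proof
of their formulae. The recursion that defines their correction terms
turns out to be the expansion of an intersection complex over the open
strata, and a second use of the same expansion is the theorem. The proof
inverts no matrix and makes no use of variations of Hodge structure. It
also puts the correction terms in closed form, and it applies whenever
the monodromy along the strata is unipotent.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note concerns the formulae of Cappell, Maxim and Shaneson
\cite{CMS1}, which go back to the announcement \cite{CS}. They measure
the failure of Hodge genera and Hirzebruch classes to be multiplicative
under a proper morphism $f:X\to Y$ of complex algebraic varieties. Our
purpose is to prove them by a simpler argument.

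The proof in \cite{CMS1} is carried out in the Grothendieck group of
mixed Hodge modules on $Y$, and it has two parts. In the first
\cite[Theorem 3.2]{CMS1}, a class is assumed to be a linear combination
of the intersection complexes of the strata. Its coefficients are found
by inverting the triangular matrix of their stalks, and the resulting
double sum is matched with a recursion. In the second
\cite[Example 3.3]{CMS1}, an induction over the strata shows that
trivial monodromy forces a class to be such a combination. This step
relies on Saito's non-perverse $t$-structure and on the rigidity of
admissible variations of mixed Hodge structure. The survey \cite{MS1}
takes the same route, while the approach of \cite{CMS3} rests on the
decomposition theorem.

Both parts can be dropped. We use a single expansion over the strata
$j_V:V\hookrightarrow Y$, namely
\begin{equation}\label{idea}
m=\sum_V\,[j_{V!}\Q_V^H]\cdot m_V ,
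\end{equation}
where $m_V$ is the stalk of the class $m$ at a point of $V$. For an
intersection complex, \eqref{idea} \emph{is} the recursion of
\cite{CMS1}. For $m$ minus a suitable multiple of the intersection
complex of $Y$, it \emph{is} the desired formula. We prove \eqref{idea}
from the adjunction between a stratum and a point, truncating complexes
only over the point. Thus the non-perverse $t$-structure, the theory of
admissible variations and its comparison with smooth Hodge modules are
never invoked. We do use the basic functors of Saito's theory, which
already enter the definition of the invariants.

The closest earlier work is that of Maxim and Sch\"urmann
\cite[\S3]{MS3}. For trivial monodromy they derive \eqref{idea} from
\cite[Proposition 5.1.2]{MSS} and rigidity, and apply it to toric
varieties; see also \cite[\S4]{AMS}. The use of adjunction to put Hodge
structures on invariant sections is familiar, for instance from the
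discussion of rigidity in \cite[\S3.1]{CMS1}, and the passage to
invariants is iterated for unipotent local systems in \cite[\S4]{EHMW}.
For ordinary cohomology, it is known that the analogous recursion
returns the open strata (\cite[\S2]{CMS2}, \cite[\S2]{CLMS}). Our
contribution is to observe that the intersection homology recursion does
so too, to deduce the theorems from this, and to give the direct proof
of Lemma \ref{key}. None of the results just mentioned is assumed below.

\medskip

The paper is arranged as follows. In \S\ref{genera} we define the genera
and identify the local terms of the formulae with stalks. This
dictionary is the same as in \cite{CMS1}. The argument itself occupies
\S\ref{calc} and \S\ref{mainsec}, and \S\ref{classes} applies it to
characteristic classes.

Throughout, $f:X\to Y$ is proper and $Y$ is irreducible. We fix an
algebraic stratification of $f$. This is a pair of algebraic Whitney
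stratifications of $X$ and $Y$ such that the preimage of each stratum of
$Y$ is a union of strata, each mapping submersively to it. Let $\VV$ be
the finite set of connected components of the strata of $Y$; from now on
these are called strata. Write $W\le V$ if $W\subset\bar V$, and let $S$
be the dense stratum. Choose a point $v$ in each $V\in\VV$ (so $w\in W$,
$s\in S$), and put $F_V=f^{-1}(v)$ and $F=F_S$. The open cone on the
link of $W$ in $\bar V$ is denoted by $\cL_{W,V}$, and
$\cL_{W,Y}:=\cL_{W,S}$.

\begin{thm}[{\cite[Theorem 1.1]{CMS1}}]\label{gen}
Suppose that every $V\in\VV$ is simply connected. For $V<S$ set,
recursively,
\[
\widehat{I\chi}_y(\bar V)=I\chi_y(\bar V)
 -\sum_{W<V}\widehat{I\chi}_y(\bar W)\cdot I\chi_y(\cL_{W,V}).
\]
Then
\begin{multline}\label{E1}
\chi_y(X)=I\chi_y(Y)\cdot\chi_y(F)\\
+\sum_{V<S}\widehat{I\chi}_y(\bar V)\cdot
 \bigl(\chi_y(F_V)-\chi_y(F)\cdot I\chi_y(\cL_{V,Y})\bigr).
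\end{multline}
If $X$ is pure dimensional, then also
\begin{multline}\label{E2}
I\chi_y(X)=I\chi_y(Y)\cdot I\chi_y(F)\\
+\sum_{V<S}\widehat{I\chi}_y(\bar V)\cdot
 \bigl(I\chi_y(f^{-1}(\cL_{V,Y}))-I\chi_y(F)\cdot I\chi_y(\cL_{V,Y})\bigr).
\end{multline}
\end{thm}

In the next statement all classes are pushed forward to
$H^{BM}_{2*}(Y)\otimes\Q[y,y^{-1},(1+y)^{-1}]$.

\begin{thm}[{\cite[Theorems 1.2 and 4.7]{CMS1}}]\label{class}
Under the same hypothesis, set for $V<S$
\[
\widehat{IT}_y(\bar V)=IT_y(\bar V)
 -\sum_{W<V}\widehat{IT}_y(\bar W)\cdot I\chi_y(\cL_{W,V}).
\]
Then
\begin{multline}\label{E3}
f_*T_y(X)=IT_y(Y)\cdot\chi_y(F)\\
+\sum_{V<S}\widehat{IT}_y(\bar V)\cdot
 \bigl(\chi_y(F_V)-\chi_y(F)\cdot I\chi_y(\cL_{V,Y})\bigr).
\end{multline}
If $X$ is pure dimensional, then also
\begin{multline}\label{E4}
f_*IT_y(X)=IT_y(Y)\cdot I\chi_y(F)\\
+\sum_{V<S}\widehat{IT}_y(\bar V)\cdot
 \bigl(I\chi_y(f^{-1}(\cL_{V,Y}))-I\chi_y(F)\cdot I\chi_y(\cL_{V,Y})\bigr).
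\end{multline}
\end{thm}

The technical result behind these two, \cite[Theorem 3.2]{CMS1}, makes
no assumption on monodromy. It is recovered in full as case (a) of
Theorem \ref{main}. Our proof also gives the following, with no further
work.

\begin{thm}\label{extra}
Simple connectivity can be replaced by the assumption that the
cohomology sheaves of the following complexes have unipotent monodromy
along each stratum: all the $IC_{\bar V}$, together with $Rf_*\Q_X$ for
\eqref{E1} and \eqref{E3}, or with $Rf_*IC_X$ for \eqref{E2} and
\eqref{E4}. Moreover, with $\partial V=\bar V\setminus V$, one then has
\[
\widehat{I\chi}_y(\bar V)=\chi_y(\bar V)-\chi_y(\partial V),\qquad
\widehat{IT}_y(\bar V)=T_y(\bar V)-T_y(\partial V).
\]
\end{thm}

\section{Genera}\label{genera}

In this section we fix the meaning of each term of Theorem \ref{gen}.
The facts about mixed Hodge modules that we use are listed in
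\S\ref{mhm}. The map from a variety to a point is always called $k$.

\subsection{Definitions}

Let $R$ be the Grothendieck ring of graded polarizable rational mixed
Hodge structures. There is a ring homomorphism
\[
\chi_y:R\to\Z[y,y^{-1}],\qquad
[A]\mapsto\sum_p\dim(gr_F^pA_\C)\,(-y)^p .
\]
The genus $\chi_y(Z)$ of a variety $Z$ is its value on
$\sum_j(-1)^j[H^j(Z;\Q)]$. Deligne's mixed Hodge structure on
$H^j(Z;\Q)$ coincides with $H^j(k_*\Q^H_Z)$, where $\Q^H_Z=k^*\Q^H$
\cite[Corollary 4.3]{Sa2}. Hence $\chi_y(Z)=\chi_y(k_*[\Q^H_Z])$.

If $Z$ has pure dimension $n$, let $IC^H_Z$ be the intermediate
extension of $\Q^H_U[n]$ from a smooth dense open subset $U$. Put
$IC'^H_Z=IC^H_Z[-n]$, with underlying complex $IC'_Z$. Then
$IH^j(Z;\Q)=H^j(k_*IC'^H_Z)$ is a mixed Hodge structure, and
$I\chi_y(Z):=\chi_y(k_*[IC'^H_Z])$. Complexes on closed subvarieties of
$Y$ are extended by zero to $Y$.

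\subsection{Fibers and normal slices}

Let $i_v:\{v\}\hookrightarrow Y$ be the inclusion. Realize $\cL_{V,Y}$
as the intersection $C_V$ of $Y$ with a normal slice to $V$ at $v$ and a
small open ball. Thus $C_S=\{s\}$ and $\cL_{W,V}=C_W\cap\bar V$. We
recall three standard consequences of Thom's first isotopy lemma
(\cite[Part I, Chapter 1]{GM2}, \cite[Chapter 4]{Sc1}).
\begin{enumerate}
\item[(T1)] The complexes $Rf_*\Q_X$, $Rf_*IC'_X$ and $IC'_{\bar V}$ are
$\VV$-constructible, that is, their cohomology sheaves are local systems
along the strata.
\item[(T2)] If $P$ is $\VV$-constructible, then
$H^j(C_V;P)\simeq\HC^j(P)_v$.
\item[(T3)] The set $f^{-1}(C_V)$ has a neighborhood in $X$ that is
homeomorphic, preserving strata, to $f^{-1}(C_V)\times\R^{2\dim V}$.
Hence $IC'_X$ restricts to $IC'_{f^{-1}(C_V)}$ \cite[\S5.4.1]{GM1}.
\end{enumerate}
Here and below, $X$ is pure dimensional whenever $IC'_X$ appears.

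\begin{lemma}\label{stalks}
There are isomorphisms of vector spaces
\begin{equation}\label{cones}
\begin{aligned}
H^j(i_v^*f_*IC'^H_X)&\simeq IH^j(f^{-1}(\cL_{V,Y});\Q),\\
H^j(i_w^*IC'^H_{\bar V})&\simeq IH^j(\cL_{W,V};\Q),
\end{aligned}
\end{equation}
and isomorphisms of mixed Hodge structures
\begin{equation}\label{fibers}
H^j(i_v^*f_*\Q^H_X)\simeq H^j(F_V;\Q),\qquad
H^j(i_s^*f_*IC'^H_X)\simeq IH^j(F;\Q).
\end{equation}
\end{lemma}

As in \cite{CMS1}, the mixed Hodge structures on the right of
\eqref{cones}, and with them the $I\chi_y$-genera of the cones and of
their preimages, are \emph{defined} by these isomorphisms.

\begin{proof}
By (T2), proper base change and (T3),
\[
\HC^j(Rf_*IC'_X)_v\simeq H^j(f^{-1}(C_V);IC'_X)
\simeq IH^j(f^{-1}(C_V);\Q).
\]
This is the first line of \eqref{cones}. The second is the same
statement for the proper stratified map $\bar V\hookrightarrow Y$.

Base change for mixed Hodge modules gives the first isomorphism of
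\eqref{fibers}, and reduces the second to $IC'^H_X|_F\simeq IC'^H_F$. We
may assume $F\ne\emptyset$. By (T3), $F$ is pure dimensional, the open
strata of $X$ meet it in a smooth dense open set $U$, and
$P=IC'^H_X|_F[\dim F]$ has underlying complex $IC_F$. Since $\rat$ is
exact and faithful, $P$ is a mixed Hodge module with no nonzero
subobject or quotient supported on $F\setminus U$. Also
$P|_U=\Q^H_U[\dim F]$. These properties characterize $IC^H_F$.
\end{proof}

\section{Grothendieck groups of mixed Hodge modules}\label{Grot}

In this section we prove the expansion \eqref{idea} and read off the
main theorem from it.

\subsection{Mixed Hodge modules}\label{mhm}

We use the following properties of Saito's categories
(\cite[Theorem 0.1 and \S4]{Sa1}; they are summarized in
\cite[\S2]{MS2}).
\begin{enumerate}
\item[(M1)] The functor $\rat:D^b\MHM(Z)\to D^b_c(Z;\Q)$ is
triangulated, takes cohomology to perverse cohomology, and is exact and
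faithful on $\MHM(Z)$. In particular, $\rat M=0$ implies $M=0$.
\item[(M2)] $\MHM(pt)$ is the category of graded polarizable rational
mixed Hodge structures, and $\rat$ is the underlying vector space.
\item[(M3)] The functors $g^*$, $g_*$, $g_!$, $\boxtimes$ and the
adjunction $(g^*,g_*)$ lift through $\rat$. The functors $g^*$, $g_*$,
$g_!$ are compatible with composition and with exterior products. The
functor $g_!$ satisfies base change, and equals $g_*$ if $g$ is proper.
\item[(M4)] For an open inclusion $j$ with closed complement $i$, there
is a distinguished triangle $j_!j^*M\to M\to i_*i^*M\to$.
\end{enumerate}
Put $K(Z)=K_0(D^b\MHM(Z))$, so that $K(pt)=R$. The exterior product
makes $K(Z)$ an $R$-module, and $g^*$, $g_*$, $g_!$ are $R$-linear. In
particular, $k^*a=[\Q^H_Z]\cdot a$ for $a\in R$. For $m\in K(Y)$ and
$V\in\VV$ we write
\[
m_V=i_v^*m\in R .
\]

\subsection{Expansion over the strata}\label{calc}

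A local system on a connected variety is \emph{unipotent} if it is a
successive extension of constant ones. Its quotients are then unipotent,
and it has a nonzero global section unless it is zero. On a simply
connected variety every local system is constant, hence unipotent.

\begin{lemma}\label{key}
Let $V$ be a connected variety and $N\in D^b\MHM(V)$. If the sheaves
$\HC^j(\rat N)$ are unipotent local systems, then
$[N]=[\Q^H_V]\cdot i_v^*[N]$ for every $v\in V$.
\end{lemma}

\begin{proof}
It suffices to show that $[N]=k^*a$ for some $a\in R$, since applying
$i_v^*$ then gives $a=i_v^*[N]$. We use induction on the sum of the
ranks of the $\HC^j(\rat N)$. If this sum is zero, then $N=0$.

Otherwise let $L=\HC^d(\rat N)$ be the lowest nonzero cohomology sheaf.
The complex $k_*N$ has no cohomology below degree $d$, and
$A=H^d(k_*N)$ is a mixed Hodge structure on the space $\Gamma(V,L)$. The
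truncation map $A[-d]\to k_*N$ is adjoint to a morphism
$k^*A[-d]\to N$, which we complete to a triangle
\[
k^*A[-d]\longrightarrow N\longrightarrow N'\longrightarrow .
\]
On the underlying sheaves $\HC^d$, the first arrow is the evaluation map
$\Gamma(V,L)\otimes\Q_V\to L$. It is injective because $V$ is connected,
and nonzero because $L$ is unipotent. So $\rat N'$ has the same
cohomology sheaves as $\rat N$, except that $L$ is replaced by a
quotient of smaller rank. By induction $[N']\in k^*R$, and therefore
$[N]=(-1)^dk^*[A]+[N']\in k^*R$.
\end{proof}

Call $M\in D^b\MHM(Y)$ \emph{unipotent along} $\VV$ if each
$\HC^j(\rat M)|_V$, $V\in\VV$, is a unipotent local system.

\begin{prop}\label{expand}
If $M$ is unipotent along $\VV$, then
\[
[M]=\sum_{V\in\VV}[j_{V!}\Q^H_V]\cdot[M]_V .
\]
\end{prop}

\begin{proof}
In any closed union of strata, a maximal stratum is open. Removing the
strata one at a time, we get $[M]=\sum_Vj_{V!}[j_V^*M]$ from (M4). Now
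apply Lemma \ref{key} to each $j_V^*M$, and use the $R$-linearity of
$j_{V!}$.
\end{proof}

\subsection{The main theorem and its consequences}\label{mainsec}

Put $I_V=[IC'^H_{\bar V}]\in K(Y)$, so that $I_S=[IC'^H_Y]$. We have
$(I_V)_V=1$, and $(I_V)_W=0$ unless $W\le V$. By induction on $V$, there
is therefore exactly one family of classes $\widehat I_V\in K(Y)$ such
that
\begin{equation}\label{rec}
I_V=\sum_{W\in\VV}\widehat I_W\cdot(I_V)_W\qquad\text{for all }V\in\VV.
\end{equation}
Indeed, \eqref{rec} says that
$\widehat I_V=I_V-\sum_{W<V}\widehat I_W\cdot(I_V)_W$. For $V<S$ this is
the definition of the class $\widehat{IC^H}(\bar V)$ of \cite{CMS1}. We
allow $V=S$ as well.

\begin{thm}\label{main}
Let $m\in K(Y)$, and assume one of the following.
\begin{enumerate}
\item[(a)] The class $m$ is an $R$-linear combination of the $I_V$.
\item[(b)] $m=[M]$, where $M$ and all the $IC'^H_{\bar V}$ are unipotent
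along $\VV$.
\end{enumerate}
Then
\begin{equation}\label{mE}
m=I_S\cdot m_S+\sum_{V<S}\widehat I_V\cdot\bigl(m_V-m_S\cdot(I_S)_V\bigr).
\end{equation}
In case {\rm(b)}, moreover, $\widehat I_V=[j_{V!}\Q^H_V]$ for all
$V\in\VV$.
\end{thm}

\begin{proof}
Consider the following $R$-linear condition on a class $n\in K(Y)$:
\begin{equation}\label{star}
n=\sum_{V\in\VV}\widehat I_V\cdot n_V .
\end{equation}
By \eqref{rec}, every $I_V$ satisfies it. In case (a), so does $m$.

In case (b), Proposition \ref{expand} for the complexes
$IC'^H_{\bar V}$ says that the classes $[j_{V!}\Q^H_V]$ solve
\eqref{rec}. They are therefore the $\widehat I_V$. The same
proposition for $M$ now says that $m$ satisfies \eqref{star}.

So in both cases \eqref{star} holds for $n=m-I_S\cdot m_S$. As $n_S=0$,
the term $V=S$ vanishes, and what remains is \eqref{mE}.
\end{proof}

Genera and characteristic classes are obtained from \eqref{mE} in the
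same way.

\begin{cor}\label{phi}
Let $\phi$ be an additive map from $K(Y)$ to a $\Z[y,y^{-1}]$-module,
with $\phi(m\cdot a)=\phi(m)\cdot\chi_y(a)$ for $a\in R$. For $V<S$ set
\[
\widehat\phi(\bar V)=\phi(I_V)
-\sum_{W<V}\widehat\phi(\bar W)\cdot I\chi_y(\cL_{W,V}).
\]
In case {\rm(b)} of Theorem \ref{main},
\[
\phi(m)=\phi(I_S)\cdot\chi_y(m_S)+\sum_{V<S}\widehat\phi(\bar V)\cdot
\bigl(\chi_y(m_V)-\chi_y(m_S)\cdot I\chi_y(\cL_{V,Y})\bigr),
\]
and $\widehat\phi(\bar V)=\phi([\Q^H_{\bar V}])-\phi([\Q^H_{\partial V}])$.
\end{cor}

\begin{proof}
By \eqref{cones}, $\chi_y((I_V)_W)=I\chi_y(\cL_{W,V})$. Applying $\phi$
to \eqref{rec} thus gives $\phi(\widehat I_V)=\widehat\phi(\bar V)$, and
applying it to \eqref{mE} gives the first formula. The second holds
because $[j_{V!}\Q^H_V]=[\Q^H_{\bar V}]-[\Q^H_{\partial V}]$, by (M4).
\end{proof}

\begin{proof}[Proof of Theorem \ref{gen}, and of Theorem \ref{extra} for
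genera]
Let $M$ be $f_*\Q^H_X$ or $f_*IC'^H_X$. The assumption of Theorem
\ref{extra} is exactly hypothesis (b), and by (T1) it holds if the
strata are simply connected. Take $\phi=\chi_y\circ k_*$ in Corollary
\ref{phi}. Then $\phi(I_V)=I\chi_y(\bar V)$, and $\phi([M])$ is
$\chi_y(X)$ or $I\chi_y(X)$ respectively. The terms $\chi_y([M]_V)$ are
given by Lemma \ref{stalks}. This yields \eqref{E1}, \eqref{E2} and the
closed form of $\widehat{I\chi}_y(\bar V)$.
\end{proof}

\begin{remark}
The base points were arbitrary, and in case (b) Lemma \ref{key} shows
that the stalk classes do not depend on them. Replacing $k_*$ by $k_!$
gives the formulae with compact supports, and replacing $\chi_y$ by the
Hodge--Deligne polynomial gives those for $E$-polynomials. Finally, each
$\widehat I_V$ is by its definition a combination of the $I_W$. So
\eqref{mE} shows, after the fact, that (b) implies (a). This recovers
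the generation statement of \cite[Example 3.3]{CMS1}.
\end{remark}

\begin{example}
Let $Y\subset\PP^4$ be the cone over a smooth quadric surface,
stratified by its vertex $p$ and by $S=Y\setminus\{p\}$. Put $t=-y$. A
small resolution of $Y$ is a $\PP^2$-bundle over $\PP^1$, with fiber
$\PP^1$ over $p$. So $I\chi_y(Y)=(1+t)(1+t+t^2)$ and
$I\chi_y(\cL_{p,Y})=1+t$. The recursion gives
\[
\chi_y(k_*\widehat I_S)=(1+t)(1+t+t^2)-(1+t)=t(1+t)^2 .
\]
As Theorem \ref{main} predicts, this is the compactly supported genus of
$S$, which is a line bundle over $\PP^1\times\PP^1$.
\end{example}

\section{Characteristic classes}\label{classes}

It remains to apply Corollary \ref{phi} to a second choice of $\phi$.

\subsection{The transformation $MHT_y$}

Following Brasselet, Sch\"urmann and Yokura \cite{BSY}, let
\[
MHT_y:K(Z)\to H^{BM}_{2*}(Z)\otimes\Q[y,y^{-1},(1+y)^{-1}]
\]
be given by
\[
MHT_y([M])=\sum_{p,\,l}td_l\bigl([gr^F_{-p}DR(M)]\bigr)\,
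(-y)^p(1+y)^{-l}.
\]
Here $gr^F_{-p}DR(M)$ is a graded piece of Saito's filtered de Rham
complex, and $td_l$ is the component in $H^{BM}_{2l}$ of the
Baum--Fulton--MacPherson Todd transformation. By definition,
$T_y(Z)=MHT_y([\Q^H_Z])$ and, for $Z$ pure dimensional,
$IT_y(Z)=MHT_y([IC'^H_Z])$.

This transformation commutes with proper push-forward and with exterior
products, and on a point it equals $\chi_y$ (\cite[\S5]{Sc2},
\cite[\S3.1]{MS2}). In particular,
\begin{equation}\label{lin}
MHT_y(m\cdot a)=MHT_y(m)\cdot\chi_y(a)\qquad(m\in K(Z),\ a\in R).
\end{equation}

\subsection{The push-forward formula}

\begin{proof}[Proof of Theorem \ref{class}, and of Theorem \ref{extra}
for classes]
By \eqref{lin}, Corollary \ref{phi} applies to $\phi=MHT_y$. As before,
$M=f_*\Q^H_X$ or $M=f_*IC'^H_X$ satisfies hypothesis (b). Since $MHT_y$
commutes with push-forward by $f$ and by closed inclusions,
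$\phi([M])$ is $f_*T_y(X)$ or $f_*IT_y(X)$ respectively, and
$\phi(I_V)=IT_y(\bar V)$. Lemma \ref{stalks} again identifies the stalk
terms. We obtain \eqref{E3}, \eqref{E4} and the closed form of
$\widehat{IT}_y(\bar V)$.
\end{proof}

\end{document}
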